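\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\s}{\mathfrak s}
\newcommand{\f}{\mathfrak f}\newcommand{\z}{\mathfrak z}
\newcommand{\af}{\mathfrak a}\newcommand{\bb}{\mathfrak b}\newcommand{\cf}{\mathfrak c}
\newcommand{\hh}{\tilde{\mathfrak h}}
\renewcommand{\sl}{\mathfrak{sl}}\renewcommand{\sp}{\mathfrak{sp}}
\newcommand{\gl}{\mathfrak{gl}}\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\git}{/\!\!/}

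\title[Reductive spherical pairs over a field]{Classification of reductive spherical pairs over fields of characteristic zero. The absolutely simple case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be any field of characteristic zero and $\g$ an absolutely simple Lie algebra over $k$. We determine, in terms of the Tits index of $\g$, all reductive subalgebras $\h$ such that $\g=\h+\mathfrak p$ for some minimal parabolic $k$-subalgebra $\mathfrak p$. This extends the classification of Knop, Kr\"otz, Pecher and Schlichtkrull from $\R$ to arbitrary $k$, in particular to $p$-adic fields and number fields. It also adds one infinite family to their real list.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spherical pairs over a field}

Let $k$ be a field of characteristic zero with algebraic closure $K$. Let $G$ be an absolutely simple $k$-group with Lie algebra $\g$. By a \emph{reductive subalgebra} we mean the Lie algebra $\h$ of a connected reductive subgroup $H$. Following Knop and Kr\"otz \cite{KK}, a pair $(\g,\h)$ over $k$ is called \emph{$k$-spherical} if $\g=\h+\mathfrak p$ for some minimal parabolic $k$-subalgebra $\mathfrak p$. It is \emph{absolutely spherical} if $(\g_K,\h_K)$ is $K$-spherical. The second condition implies the first, and the two agree when $\g$ is quasi-split.

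For $k=K$ the reductive spherical pairs are those of Kr\"amer \cite{Kr}. For $k=\R$ they were classified by Knop, Kr\"otz, Pecher and Schlichtkrull \cite{KKPS1}, who went on to treat semisimple real algebras \cite{KKPS2}. Algebraically closed fields of positive characteristic are covered by Knop and R\"ohrle \cite{KR}. We know of no earlier classification beyond the quasi-split case over other fields. Our aim is to give one for all $k$ at once.

\subsection{Main result}

Let $\Theta$ be the set of circled nodes in the Tits index of $\g$ \cite{Ti66}, numbered as in Bourbaki.

A classical isotropic $\g$ comes from a central simple algebra, with or without involution, of degree $n$ and index $d$. Let $V=K^n$ be its natural module; thus $\sp_n$ acts on $K^n$. There is a multiple $\rho\le n/2$ of $d$ such that $\mathfrak p_K$ is the stabilizer of an isotropic flag of dimensions $d,2d,\dots,\rho$. In type $A$ the flag has dimensions $d,\dots,\rho,n-\rho,\dots,n-d$. By the low rank isomorphisms and triality we assume $n\ge6$ for $\sp_n$, and for $\so_n$ we assume $n=5$ or $n\ge7$, and $(n,d)\ne(8,4)$. Trialitarian forms of $D_4$ count as exceptional.

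\begin{theorem}\label{main}
Let $\g$ be absolutely simple over $k$ and $\h\subsetneq\g$ a reductive subalgebra. Then $(\g,\h)$ is $k$-spherical if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\g$ is anisotropic;
\item[(ii)] $(\g,\h)$ is absolutely spherical, that is, $(\g_K,\h_K)$ is in Kr\"amer's list;
\item[(iii)] $\g$ is isotropic and not quasi-split, and $(\g_K,\h_K,\Theta)$ is isomorphic to an entry of Table~1.
\end{enumerate}
Every line of Table 1 contains, for a suitable $k$, a pair which is not absolutely spherical.
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{rllll}
&\g_K&\h_K&&\text{index}\\ \hline
(1)&\sl_n&\dim (V\oplus V^*)\git(H\times\Gm)=2&&\rho=1\\
(2)&\sl_{2m}&\sl_m+\sl_m&&\rho<m\\
(3)&\sl_n&\sl_{n-d}+\f&\f\subset\gl_d;\ \f\not\subset\sl_d\text{ if }n=2d&d\ge2\\
*(4)&\sl_{3m}&\sl_m+\sl_m+\sl_m+\z&\z\subset K^2&n=2d\\
*(5)&\sl_6&\sl_2\otimes\sl_3&&d=3\\ \hline
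(6)&\sp_{2m}&\sl_m&&\rho<m\\
(7)&\sp_n&\sp_{n-d}+\f&\f\subset\sp_d&d\ge2\\ \hline
(8)&\so_n&\dim V\git H=2&&\rho=1\\
(9)&\so_{2m},\ \so_{2m+1}&\sl_m&&m\notin\Theta\\
(10)&\so_n&\so_{n-d}+\f&\f\subset\so_d&d\ge2\\
(11)&\so_{a+b}&\h_a+\h_b&a,b\ge\rho&\rho=2,3\\
(12)&\so_9&\so_2+G_2&&\rho=3\\
(13)&\so_{10}&\spin_7&&d=2\\
(14)&\so_{11}&\so_3+\spin_7&&\rho=4\\ \hline
(15)&F_4&C_3+\f&\f\subset A_1&\Theta=\{4\}\\
(16)&E_6&A_5+\f&\f\subset A_1&\Theta=\{1,6\}\\
*(17)&E_7&D_6+\f&\f\subset A_1&\Theta=\{6\}\\
*(18)&E_8&E_7+\f&\f\subset A_1&\Theta=\{1\}\\
*(19)&E_6&B_4+\z\subset D_5+K&\z\subset K&\Theta=\{2\}\\
*(20)&E_7&B_5+A_1\subset D_6+A_1&&\Theta=\{1\}\\
*(21)&E_8&B_7\subset D_8&&\Theta=\{8\}\\
(22)&E_7&E_6&&7\notin\Theta\\
*(23)&E_7&A_5+\f\subset A_5+A_2&\f\subset A_2&\Theta=\{7\}\\
*(24)&E_7&D_4+3A_1&&\Theta=\{7\}\\
*(25)&E_7&F_4+A_1&&\Theta=\{7\}\\ \hline
\end{array}
\]
\centerline{Table 1}
\end{table}

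\begin{remark}\

1. In (11), $\h_a$ is $\so_a$, or $\spin_7$ if $a=8$, or $G_2$ if $a=7$ and $\rho=2$; likewise for $\h_b$. In (9), $\sl_m=\sl(U)$ for a maximal isotropic subspace $U$, and $m$ denotes the node of the family containing $U$.

2. Lines (1) and (8) refer to complexifications of compact linear groups of cohomogeneity two. These are listed in \cite{HL,St}.

3. The ten starred lines have no real forms. The subalgebras in (5) and (25) are maximal. So the result \cite[Thm.~1.3]{KKPS1}, that maximal reductive spherical subalgebras are absolutely spherical, fails over general fields.

4. The theorem decides sphericity for every given pair. It does not enumerate the $k$-forms of the entries, and we do not claim that every value of the parameters has a form with the prescribed index. Weil restrictions of non-quasi-split algebras are not treated. Over $\R$ there are none.
\end{remark}

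\begin{corollary}\label{real}
For odd $p,q$ the pair $(\so^*(2p+2q),\su(p,q))$ is real spherical but not absolutely spherical.
\end{corollary}

For $p+q\ge6$ these pairs are absent from \cite[Thm.~1.1]{KKPS1} in the version dated October 24, 2017, although the criterion in the proof of Lemma 9.1 there applies to them.

\begin{corollary}\label{padic}
Let $k$ be $p$-adic and $\g$ isotropic. A pair which is not absolutely spherical is $k$-spherical if and only if it lies in one of the lines {\rm(2)--(7), (9), (10), (12)--(14), (22)}, or $\g$ is the non-split form of $\so_5$ and $\h_K$ is the principal $\sl_2$.
\end{corollary}

\subsection{Method of proof}

The plan is that of \cite{KKPS1}: we treat the large subalgebras by Dynkin's theory and descend from them by Onishchik's factorizations. Over a general field the variety of minimal parabolics can be much smaller than over $\R$, and signatures are not available. We therefore use explicit invariants together with arguments on Tits algebras and isotropy.

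Open orbits of reductive groups on flag varieties over $\C$ or $\R$ were studied by Makarevich \cite{Ma} for symmetric $R$-spaces and by Kimelfeld \cite{Ki}. Rizzoli \cite{Ri} treats maximal subgroups of classical groups. The geometric computations in Sections 3, 4 and 6.3 overlap with these works, and no novelty is claimed for an individual open orbit over $K$. The use of root subsystems disjoint from $\h$ in Lemma \ref{excmax} is in the spirit of Duckworth \cite{Du}.

\subsection{Motivation}

The structure theory of \cite{KK}, including compactifications and a polar decomposition over local fields, applies to $k$-spherical spaces. Theorem \ref{main} shows which affine homogeneous spaces of absolutely simple groups it covers.

\section{Generalities}

\subsection{Flag varieties}

For a set $I$ of nodes let $X_I$ be the flag variety of type $I$, and put $X=X_\Theta=G/P$. As $X(k)$ is dense, $\h$ is $k$-spherical if and only if $H$ has an open orbit on $X$. Then $H$ has an open orbit on $X_I$ for all $I\subset\Theta$, and the \emph{dimension bound} $\dim\h\ge\dim X_I$ holds.

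The existence of an open orbit depends only on $(\g_K,\h_K,I)$ and can be tested over $\C$. In particular the real spherical pairs (14), (17), (15), (19) of \cite[Table 1]{KKPS1} show that our lines (12), (13), (14), (22) are spherical.

From now on $\g$ is isotropic and not quasi-split. Names of subalgebras refer to their type over $K$, and \emph{rational} means defined over $k$. By \cite{Kr}, symmetric pairs and the following pairs are absolutely spherical:
\begin{gather*}
(\sl_{a+b},\sl_a+\sl_b),\ a\ne b;\quad(\sl_{2m+1},\sp_{2m});\quad(\so_{2m},\sl_m),\ m\text{ odd};\quad(\so_{2m+1},\gl_m);\\
(\so_7,G_2);\quad(\so_8,G_2);\quad(\so_9,\spin_7);\quad(\so_{10},\so_2+\spin_7);\quad(E_6,D_5).
\end{gather*}

\subsection{Factorizations and towers}

\begin{proposition}[Onishchik \cite{On}; see {\cite[Prop.~2.5]{KKPS1}}]\label{oni}
Up to automorphisms, the ways of writing a simple Lie algebra over $K$ as a sum of two proper reductive subalgebras are the following, where $\z\subset K$ and $\f\subset\sl_2$:
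\begin{gather*}
\sl_{2m}=(\sl_{2m-1}+\z)+\sp_{2m},\qquad \so_{4m}=\so_{4m-1}+(\sp_{2m}+\f)\qquad(m\ge2),\\
\so_{2m}=\so_{2m-1}+(\sl_m+\z)\quad(m\ge3),\qquad\so_{16}=\so_{15}+\spin_9,\\
\so_7=G_2+\so_6=G_2+(\so_5+\z),\\
\so_8=\spin_7+\so_7=\spin_7+(\so_6+\z)=\spin_7+(\so_5+\f).
\end{gather*}
\end{proposition}

We call the summands \emph{factors}. Let $\s\subset\hh$ be reductive and let $\af$ be a simple ideal of $\hh$. We say that $\s$ is \emph{small in $\af$} if its projection $\s_\af$ is neither $\af$ nor a factor of $\af$.

\begin{lemma}\label{tower}
Let $\h\subset\hh$ be reductive. Suppose $\tilde H$ has an open orbit on $X_I$ with reductive stabilizer $\s$.
\begin{enumerate}
\item[(a)] $H$ has an open orbit on $X_I$ if and only if $\hh=\h+\s$. In this case the two open orbits coincide.
\end{enumerate}
Assume this, and let $\af$ be a simple ideal of $\hh$.
\begin{enumerate}
\item[(b)] If $\s$ is small in $\af$, then $\h$ projects onto $\af$.
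\item[(c)] Suppose $\h$ projects onto every simple ideal of dimension $\ge\dim\af$. Then either $\af\subset\h$, or $\af=\s_\af+\varphi(\s_\bb)$ for another simple ideal $\bb$ and an isomorphism $\varphi:\bb\to\af$.
\end{enumerate}
In particular $\af\subset\h$ if $\s$ is small in all simple ideals of dimension $\ge\dim\af$.
\end{lemma}

\begin{proof}
An open double coset of two reductive subgroups is the whole group \cite[Prop.~2.3]{KKPS1}. This gives (a), and (b) follows by projection. For (c), let $\af'$ be the simple ideal of $\h$ mapping onto $\af$. If $\af'\ne\af$, it maps injectively to another simple ideal $\bb$. Then $\h$ projects onto $\bb$, so the image of $\h$ in $\af+\bb$ is the graph of an isomorphism $\varphi$. Apply $(x,y)\mapsto x-\varphi(y)$ to the image of $\hh=\h+\s$ in $\af+\bb$.
\end{proof}

\subsection{Rationality}

We use the following known facts.
\begin{enumerate}
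\item[(R1)] For classical $\g$, the absolute Galois group of the centre of the underlying algebra permutes the subspaces of $V$. The stable ones, also called rational, correspond to right ideals. Their dimensions are divisible by $d$.
\item[(R2)] An irreducible module whose highest weight lies in the root lattice has trivial Tits algebra \cite{Ti71}. So $d=1$ if $\g$ is orthogonal and some rational subspace is such a module for a rational semisimple subalgebra.
\item[(R3)] An anisotropic orthogonal involution on an algebra of index $2$ stays anisotropic over the function field of the associated conic \cite{PSS}.
\item[(R4)] The sets $\Theta=\{2,4\}$ for $E_6$, $\{7\}$ for $E_7$ and $\{7,8\}$ for $E_8$ do not change under extensions of degree prime to $3$. Indeed the anisotropic kernels come from associative division algebras of degree $3$ or Albert division algebras \cite{Ti66}, and these remain division algebras \cite[\S40]{KMRT}.
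\item[(R5)] A rational vector in the null cone of an $H$-module over $k$ is contracted to $0$ by a rational cocharacter of $H$ \cite[Cor.~4.3]{Ke}.
\end{enumerate}

\begin{lemma}\label{rankone}
Let $\g$ have $k$-rank one, and let $\g=\h+\mathfrak p$ with $\h\ne\g$ reductive. Then $P$ is not the parabolic subgroup $P(\lambda)$ of a rational cocharacter $\lambda$ of $H$, and $H\cap P$ is reductive.
\end{lemma}

\begin{proof}
If $P=P(\lambda)$, then $\h$ contains all negative weight spaces of $\lambda$. Being reductive, it contains the positive ones too. Hence $\h=\g$.

If $H\cap P$ is not reductive, it contains a rational unipotent $u\ne1$. By Jacobson--Morozov, $u\in P(\lambda)$ for a non-trivial rational cocharacter $\lambda$ of $H$. In rank one, $u$ lies in only one proper parabolic $k$-subgroup. So $P=P(\lambda)$, which was just excluded.
\end{proof}

\section{The classical algebras with $\rho=1$}

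\begin{lemma}\label{quadric}
Let $H\subset SO(V)$ be connected reductive. If $H$ has an open orbit on the quadric in $\mathbb P(V)$, then $\dim V\git H\le2$. If $\dim V\git H=2$, then it has such an orbit.
\end{lemma}

\begin{proof}
An open orbit on the quadric gives an orbit of codimension $\le2$ in $V$.

For the converse work over $\C$. A compact form $H_c$ acts with cohomogeneity two on a Euclidean form of $V$. Let $x$ be a unit vector on a principal orbit, let $T=\h_cx$, and let $x,y$ be an orthonormal basis of $T^\perp$. The stabilizer of $x$ fixes $y$, and $\h_cy\subset T$. Thus $S(Zx)=Zy$ defines an endomorphism $S$ of $T$. It is symmetric because $\langle y,[Z,Z']x\rangle=0$. Hence $1+iS$ is invertible and $\h(x+iy)=T_\C$. Together with $x+iy$ this spans the tangent space of the isotropic cone at $x+iy$.
\end{proof}

\begin{proposition}\label{rho1}
Theorem \ref{main} gives the correct list of pairs for classical $\g$ with $\rho=1$.
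\end{proposition}

\begin{proof}
Here $d=1$ and $\g$ is orthogonal or unitary.

In the orthogonal case $X$ is the quadric. To obtain line (8) we must exclude $\dim V\git H=1$ for a spherical $\h\ne\g$. In that case the null cone is the isotropic cone. By (R5), a rational line in the open orbit lies in the positive weight space of a rational cocharacter $\lambda$ of $H$. This space is isotropic, so it equals the line. This contradicts Lemma \ref{rankone}.

In the unitary case $X=\{([v],[\phi]):\phi(v)=0\}$ is the quotient by $\Gm$ of an open part of the quadric in $\mathbb P(V\oplus V^*)$. Lemma \ref{quadric} for $H\times\Gm$ gives line (1), unless the categorical quotient has dimension one. Then $\so_{2n}=\so_{2n-1}+(\h+K)$. By Proposition \ref{oni}, $\h=\sp_n$, which is symmetric.

The members of lines (2) and (9) with $\rho=1$ belong to (1) and (8), or are absolutely spherical; the proofs of sphericity for (2) and (9) in Section 5 apply to all $\rho$.
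\end{proof}

\section{The Dynkin scheme for the classical algebras with $\rho\ge2$}

In this section and the next, $\rho\ge2$ and $\h$ is $k$-spherical. Put $j=\max(d,2)$. If $d=1$, then $n\ge2\rho+2$ in type $A$, $n\ge2\rho+3$ in the orthogonal case, and $\g$ is not symplectic. Hence always $n=2d$ or $n\ge3j$. Outside type $A$ the index $d$ is a power of $2$.

Let $Y$ be the quotient of $X$ which retains the member of dimension $j$, and in type $A$ also that of dimension $n-j$. Then
\begin{equation}\label{dimY}
\dim Y=\begin{cases}
n^2/4&\text{type }A,\ n=2d,\\
j(2n-3j)&\text{type }A,\ n\ge3j,\\
jn-j(3j+\epsilon)/2&\text{otherwise},
\end{cases}
\end{equation}
where $\epsilon=1$ for $\so_n$ and $\epsilon=-1$ for $\sp_n$.

\begin{lemma}\label{family}
Let $\g$ be orthogonal with $n=2d$, so that $d\ge8$. A maximal isotropic subspace which is rational over an extension of degree $\le2$ belongs to the family $Y$.
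\end{lemma}

\begin{proof}
The index stays even. By (R1) the subspace meets a rational point of $Y$ in even dimension.
\end{proof}

\begin{lemma}\label{four}
Suppose an isotropic orthogonal algebra with $d\le2$, possibly quasi-split, contains a form of $\spin_9\subset\so_{16}$ or of $\sp_2\otimes\sp_b\subset\so_{2b}$ with $b\ge4$. Then $\rho\ge4$.
\end{lemma}

\begin{proof}
By (R3) we may assume $d=1$. The invariants of the subgroup are generated by the quadratic form, so the subgroup is isotropic by (R5). The positive weight space of a rational cocharacter is rational and isotropic. For $\spin_9$, a non-trivial cocharacter is non-zero on at least $8$ of the $16$ weights, so $\rho\ge4$.

In the second case, if $\sp_2$ is split then $\rho\ge b$. Otherwise $\sp_b$ is isotropic. Its Tits algebra is that of $\sp_2$, because $V$ is defined over $k$. So a positive weight space has dimension $\ge2$ in $K^b$, hence $\ge4$ in $V$.
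\end{proof}

\subsection{Type I: $V$ is reducible}

\begin{lemma}\label{typeI}
If $V$ is reducible, then $\h$ is in line {\rm(4)}, or $\h$ lies in a rational subalgebra $\hh$ of one of the following kinds:
\begin{itemize}
\item the stabilizer of a decomposition $V=V_1\oplus V_2$, orthogonal outside type $A$;
\item $\gl(U)$, where $V=U\oplus U^*$ with isotropic summands.
\end{itemize}
All pairs in line {\rm(4)} are spherical.
\end{lemma}

\begin{proof}
If $V$ is isotypic, the centralizer of $\h$ is non-zero. After adding a rational torus from it, $V$ is no longer isotypic. Form blocks from the isotypic components, joining dual ones outside type $A$. A single block gives $\gl(U)$. Otherwise the Galois group permutes the blocks. If it is intransitive, we group them into two stable sums. It remains to treat the stabilizer $\hh$ of $e\ge3$ summands $V_i$ of equal dimension $m$.

For $W\in Y$ let $b_i$ be the form on $W$ pulled back from $V_i$. In type $A$ with $n\ge3j$, it is the pairing of $W$ with the annihilator of the second member of the flag. We have $\sum b_i=0$.

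$\bullet$ \emph{$n\ge3j$.} If $m\ge j$, then $b_1,b_2$ can be arbitrary non-degenerate forms. So $\det b_1/\det b_2$ is a non-constant invariant. If $m<j$, then $\dim\hh$, which is $nm-1$ or $n(m-\epsilon)/2$, is less than \eqref{dimY}.

$\bullet$ \emph{$n=2d$, not type $A$.} Here $4\mid e$. After grouping we have four summands, so $V=K^4\otimes V_0$. The invariant $\det(b_1+b_2)/\det(b_1+b_3)$ is non-constant on the subspaces $W_0\otimes V_0$, with $W_0\subset K^4$ an isotropic plane. Indeed it is a power of the ratio $p_{12}/p_{13}$ of Pl\"ucker coordinates of $W_0$. In type $D$, a reflection in one summand transfers this to the other family.

$\bullet$ \emph{$n=2d$, type $A$.} The bound $n^2/e-1\ge n^2/4$ gives $e=3$. Take $W=W_1\oplus W_2\oplus W_3$ with summands of equal dimension, embedded in $V=\bigoplus W/W_i$. Its stabilizer $\s$ is the trace zero part of $\bigoplus\gl(W_i)$. This has codimension $d^2$ in $\hh$, so the orbit is open. The algebra $\s$ is small in each $\sl_m$ and maps onto the centre of $\hh$. Lemma \ref{tower} gives exactly line (4).
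\end{proof}

\subsection{Type II: $V$ is irreducible and $\h_K$ is not simple}

\begin{lemma}\label{typeII}
In this case $\h$ is symmetric or in line {\rm(5)}. Line {\rm(5)} is spherical.
\end{lemma}

\begin{proof}
Write $V=V'\otimes V''$ with dimensions $2\le a\le b$, choosing $a\ge3$ if possible.

$\bullet$ \emph{Type $A$, $n=2d$.} The dimension bound gives $(a^2-4)(b^2-4)\le8$, so $a=2$. An open part of $Y$ consists of the graphs of endomorphisms of $V''$. On these $SL(V'')$ acts by conjugation and $SL_2$ by M\"obius transformations. The cross-ratios of the eigenvalues show that there is an open orbit if and only if $d\le3$. For $d=2$ we get $\so_4$. For $d=3$ the bound $\dim\h\ge9$ gives line (5).

In the other cases put $\beta=\min(b,aj)$. A basis of $W\in Y$ determines $aj$ vectors of $V''$; in type $A$ we also get $aj$ covectors. If $b>aj$, their pointwise stabilizer has at least the dimension of the general linear, orthogonal or symplectic group of degree $b-aj$. After subtracting this, the dimension bound no longer depends on $b$. It therefore holds with $\beta$ in place of $b$.

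$\bullet$ \emph{Type $A$, $n\ge3j$.} We get $a^2+\beta^2-2\ge j(2a\beta-3j)$ with $a\beta\ge3j$. The right side increases with $j$ in this range, so we may take $j=\max(2,\beta/a)$. For $\beta\ge2a$ the inequality reads $(a^2-3)j^2\le a^2-2$. For $\beta\le2a$ it reads $a^2+\beta^2+10\ge4a\beta$. Both are false.

Outside type $A$ we get
\begin{equation}\label{tens}
\dim\cf_a+\dim\cf_\beta\ge ja\beta-j(3j+\epsilon)/2,
\end{equation}
where each $\cf$ is orthogonal or symplectic.

$\bullet$ \emph{$a\ge3$.} The right side of \eqref{tens} is concave in $j$, and $\max(2,\beta/a)\le j\le a\beta/2$. At $j=2$, $\beta/a$, $a\beta/2$ it is at least
\[
2a\beta-7,\qquad \beta^2-\frac{3\beta^2}{2a^2}-\frac{\beta}{2a},\qquad \frac{a\beta(a\beta-2)}8 .
\]
The first value is relevant for $\beta\le2a$ and the second for $\beta\ge2a$. Each exceeds the left side, since $\dim\cf_3=3$ and $\dim\cf_m\le m(m+1)/2$.

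$\bullet$ \emph{$a=2$.} Here $\beta\in\{j,3j/2,2j\}$. For symplectic $\g$, \eqref{tens} forces $n=4$, which is excluded. For orthogonal $\g$ it forces $j\le4$ or $n=2d$. By the choice of $a$, and since $K^2\otimes K^2\otimes K^2$ is symplectic, $\h_K$ has exactly two simple ideals. So $\h$ lies in a rational $\sp_2\otimes\sp_b$. If $b=4$, then $\dim\h\ge9$ forces equality, and $\h$ is symmetric by triality. Let $b\ge6$.

Suppose $n=2d$. By Lemma \ref{family} the subspaces $v\otimes V''$ belong to $Y$. So an open part of $Y$ consists of graphs of self-adjoint operators on the symplectic space $V''$. These have $d/2\ge4$ eigenvalues, and cross-ratios exclude an open orbit.

Suppose $j\le4$. Then $4\in\Theta$, by Lemma \ref{four} if $d\le2$. An isotropic $4$-space $W$ gives a map $W\otimes V'^*\to V''$. Isotropy means that the pull-back $\omega$ of the symplectic form lies in $\Lambda^2W^*\otimes S^2V'$. Both tensor factors are quadratic spaces, the first up to a scalar. Thus the three eigenvalues of $\omega^t\omega$, up to a common factor, are invariants of $W$.

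Take $\omega=\sum x_iI_i\otimes\sigma_i$, with orthonormal bases $I_i$ of the self-dual forms on $K^4$ and $\sigma_i$ of $S^2V'$. Its Pfaffian is proportional to $\prod(x_1\pm x_2\pm x_3)$. For generic $x$ with $x_1+x_2+x_3=0$ it has rank $\le6\le b$, so it comes from an isotropic $4$-space. The eigenvalues are $x_i^2$, and their ratios vary. So there is no open orbit.
\end{proof}

\subsection{Type III: $V$ is irreducible and $\h_K$ is simple}

\begin{lemma}\label{typeIII}
In this case $\h$ is absolutely spherical.
\end{lemma}

\begin{proof}
By \eqref{dimY}, in type $A$ we have $\dim\h\ge n^2/4$ if $n=2d$, and $\dim\h\ge4n-12$ otherwise. For $\sp_n$ we have $\dim\h\ge2n-6$, and for $\so_n$ we have $\dim\h\ge2n-7$. In all cases $\dim\h\ge n$. The irreducible modules with this property are listed in \cite{AVE} and in \cite[Table 3]{KKPS1}. Comparing that list with \eqref{dimY} leaves the absolutely spherical subalgebras $\so_n,\sp_n\subset\sl_n$, $G_2\subset\so_7$, $\spin_7\subset\so_8$, and the following.

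$\bullet$ \emph{$\spin_7\subset\sl_8$.} The generic stabilizer of $\so_8$ on $Y$ is $\so_4+\so_4$ or $\so_2+\so_4+\so_2$. Both are small, so Lemma \ref{tower} excludes this case.

$\bullet$ \emph{$\sl_6\subset\sp_{20}$, $\spin_{12}\subset\sp_{32}$, $E_7\subset\sp_{56}$, with $j=2$.} The group $H\times SL_2$ would have an open orbit on the quadric of $V\otimes K^2$. These modules are the isotropy representations of the symmetric spaces E\,II, E\,VI, E\,IX, which have rank $4$. This contradicts Lemma \ref{quadric}.

$\bullet$ \emph{$\sp_6\subset\so_{14}$, $F_4\subset\so_{26}$.} By (R2), $d=1$, so $\{1,2\}\subset\Theta$. In the first case $\dim X_{\{1,2\}}=22>21$. In the second, let $\zeta$ be a primitive cube root of unity. The line through $\operatorname{diag}(1,\zeta,\zeta^2)$ in the Albert algebra has stabilizer $\so_8$, so its orbit in $X_{\{1\}}$ is open. The fibre of $X_{\{1,2\}}$ over it is the quadric of an orthogonal sum of three $\so_8$-modules. The ratio of two of the three quadratic forms is a non-constant invariant.

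$\bullet$ \emph{$\spin_9\subset\so_{16}$.} If $d\le4$, then $4\in\Theta$ by Lemma \ref{four}, and $\dim X_{\{4\}}=38>36$. Let $d=8$, and let $W$ be a rational point of the open orbit. Its stabilizer $\s$ has dimension $36-28=8$ and is reductive by Lemma \ref{rankone}. So $\s=\sl_3$, or $\s$ has rank $4$.

If $\s=\sl_3$, then by (R1) all irreducible constituents of $W$ have the same dimension. So $W$ is the adjoint module, contradicting (R2).

If $\s$ has rank $4$, then $W$ has eight of the weights $\frac12(\pm1,\pm1,\pm1,\pm1)$, no two of them opposite. As $\Lambda^2W^*\cong\h/\s$, no two of them differ in exactly one sign. But eight pairwise non-adjacent vertices of the $4$-cube form a parity class, and such a class contains opposite vertices.
\end{proof}

\section{The classification for the classical algebras}

We now descend from the two symmetric subalgebras of Lemma \ref{typeI}.

\begin{proposition}\label{sum}
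Let $\hh$ be the stabilizer of $V_1\oplus V_2$. If $\h\subset\hh$ is spherical but not absolutely spherical, it lies in one of the lines {\rm(2), (3), (7), (9)--(14)}. Lines {\rm(2), (3), (7), (10), (11)} are spherical.
\end{proposition}

\begin{proof}
Let $a\le b$ be the dimensions and $t=\min(a,\rho)$. By (R1), $d\mid a$ if $a<b$. Hence $d\mid t$ in all cases. Let $X'$ be the quotient of $X$ obtained by replacing $\rho$ with $t$.

On the members of a generic flag the form $b_1=-b_2$ is non-degenerate. By Witt's theorem $\tilde H$ has an open orbit on $X'$, with stabilizer
\begin{equation}\label{stab}
\s=\cf_{a-t}+(\cf_d)^{t/d}+\cf_{b-t}.
\end{equation}
Here $\cf=\gl,\sp$ or $\so$ according to $\g$, and the middle term is embedded diagonally. In type $A$ we take the trace zero part.

$\bullet$ \emph{$a=b=d$.} Then $X'=X$, $[\hh,\hh]=\af+\af$ with $\af$ simple, and $\s$ is the diagonal. Choose the base point $W$ rational. The two projections $\h',\h''$ of $\h$, viewed in $\s$, satisfy $\h'+\h''=\s$.

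Suppose both are proper. Their intersection is rational. By Proposition \ref{oni}, its derived algebra is non-zero and lies in $\sl_{d-1}$, in $\so_{d-1}$, or (for $\so_8$) in $G_2$; the intersections are listed in \cite[Table 2]{KKPS1}. Its fixed space in $W$ is thus rational, proper and non-zero. This contradicts (R1).

So $\h$ projects onto one copy of $\af$. Its image in $\af+\af$ is not the graph of an automorphism, because automorphisms of $\af$ have non-zero fixed vectors. Hence $\h$ contains that copy. Conversely, this gives $\hh=\h+\s$, provided in type $A$ that $\h$ maps onto the centre. We obtain lines (3), (7), (10) with $n=2d$.

$\bullet$ \emph{$2\le a=d<b$.} The projection $\cf_d+\cf_{b-d}$ is small in $\af=[\cf_b,\cf_b]$, except for $\so_2+\so_6\subset\so_8$. The exception allows $\spin_7$, which is line (13), and the absolutely spherical $\so_2+\spin_7$. Otherwise $\af\subset\h$, which gives (3), (7), (10).

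Conversely $\af+\s=\hh$, so $\af$ has an open orbit on $X'$. Its stabilizer contains $[\cf_{b-d},\cf_{b-d}]$, which is transitive on the fibre of $X\to X'$.

$\bullet$ \emph{$a>d$, type $A$ or $C$.} Here $t\ge2$, and $\s$ is small in both simple ideals. In type $C$ this is because there are no factorizations. In type $A$, a projection with blocks $(a-1,1)$ and $a\ge3$ requires $a=b=d+1$. Then $d\mid 2a$ gives $a=3$, and $\sl_3$ has no factorization. The same holds for $b$.

So $\h\supset[\hh,\hh]$. Only $\sl_a+\sl_a$ fails to be absolutely spherical. For it $X'=X$, and $\s$ maps onto the centre if and only if $\rho<a$. This is line (2).

$\bullet$ \emph{$a>d$, $\g$ orthogonal, and $d\ge2$ or $a\ge\rho$.} The projection of $\s$ to $\so_a$ is small in each simple ideal unless $(t,a)=(2,7)$, $(2,8)$ or $(3,8)$. In these cases $t=\rho$, and the complementary factor is $G_2$ or $\spin_7$. If $a=2$ the projection is zero. The same applies to $b$. Hence the projections $\h_a,\h_b$ of $\h$ are $\so_a,\so_b$, or are as in line (11).

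Apply Lemma \ref{tower}(c) to $\h_a+\h_b$. Its stabilizer is reductive, since its open orbit is affine. The projections of this stabilizer to simple ideals are proper. Those to $\so_7$ and $\so_8$ lie in $\so_5+\so_2$ and $\so_6+\so_2$ whenever they are factors. Those to $\spin_7$ lie in $\spin_7\cap(\so_6+\so_2)$, of dimension $9$. By Proposition \ref{oni}, no two of them form a factorization. Hence $\h=\h_a+\h_b$. Conversely, line (11) is spherical because $\so_a=\h_a+\so_{a-\rho}$, and likewise for $b$.

$\bullet$ \emph{$a=d=1$, type $A$.} Then $\h$ contains $\sl_b$ or $\sp_b$, and is absolutely spherical.

$\bullet$ \emph{$d=1$, $a<\rho$, $\g$ orthogonal.} Here $\s=\so_{b-a}\subset\so_b$ and $b\ge\rho+4$. Hence $\h=\so_a+\h'$ with $\so_b=\h'+\so_{b-a}$. Assume $\h'\ne\so_b$. Then $a\le3$. For $a=3$ we obtain line (14). For $a=2$ we obtain line (12) or $\so_2+\spin_7$. For $a=1$ we obtain line (9), or the absolutely spherical $\gl_{b/2}$, $G_2$, $\spin_7$, or else $\h'=\spin_9$ or $\sp_{b/2}+\f$.

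In the last two cases $V_2$ is isotropic over $k$. So $\rho\ge4$ by Lemma \ref{four}, and $\dim X\ge4b-16$. This exceeds $\dim\h$ for $\spin_9$ and for $b=8,12$. For $\sp_{b/2}+\f$ with $b\ge16$, four vectors of $V$ determine eight vectors of $K^{b/2}$. So the orbits on $X_{\{1,2,3,4\}}$ have dimension at most
\[
3+\dim\sp_{b/2}-\dim\sp_{b/2-8}=4b-25<4b-16. \qedhere
\]
\end{proof}

\begin{proposition}\label{gl}
A spherical proper subalgebra of a rational $\gl(U)=\gl_m$, with $n=2m$, is absolutely spherical or in line {\rm(6)} or {\rm(9)}. These two lines are spherical.
\end{proposition}

\begin{proof}
The pairing of $U$ with $U^*$ induces a non-degenerate form on a generic $W\in Y$. For orthogonal $\g$ with $j=m$ this uses Lemma \ref{family}. The stabilizer is $\gl_{m-j}+\sp_j$ for orthogonal $\g$, and $\gl_{m-j}+\so_j$ for symplectic $\g$. It is small in $\sl_m$ unless it equals $\sp_m$. In that case $d\ge8$, and the alternative $[\h,\h]=\sl_{m-1}$ has a two-dimensional fixed space in $V$, contradicting (R1). So $\h=\sl_m$.

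For $\so_{2m}$ we may assume $m$ even. If $m\in\Theta$, a generic point of $X_{\{m\}}$ is the graph of a non-degenerate form on $U$. Its determinant is invariant under $SL(U)$, so $\sl_m$ is not spherical.

Let $m\notin\Theta$, now allowing $\so_{2m+1}$ as well. As $\gl_m$ is absolutely spherical, it suffices to find a torus in $GL(U)$ with non-trivial determinant which fixes a generic flag. For $\sp_{2m}$ and $\so_{2m+1}$, the projections to $U$ and $U^*$ of a generic isotropic $(m-1)$-space are in duality. So a complementary $GL_1$ fixes this space pointwise.

For $\so_{2m}$, a generic isotropic $(m-2)$-space $W$ is likewise fixed pointwise by $GL(U_1)$, with $\dim U_1=2$. The maximal isotropic spaces through $W$ outside the family of $U$ are $W\oplus\ell\oplus\ell^\perp$, for lines $\ell\subset U_1$ and $\ell^\perp\subset U_1^*$. The centre of $GL(U_1)$ fixes each of them.
\end{proof}

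This completes the classification for classical $\g$.

\section{The classification for the exceptional algebras}

Isotropic forms of $G_2$ are split. For types $E$ and $F$ we introduce two sets of nodes $I_1,I_2$. The last column lists the isotropic non-quasi-split indices \cite{Ti66}.
\[
\begin{array}{c|cc|cc|l}
&I_1&\dim X_{I_1}&I_2&\dim X_{I_2}&\Theta\\ \hline
F_4&&&\{4\}&15&I_2\\
E_6&\{2\}&21&\{1,6\}&24&I_1,\ I_2,\ I_1\cup I_2,\ \{2,4\}\\
E_7&\{1\}&33&\{6\}&42&I_1,\ I_2,\ I_1\cup I_2,\ \{1,6,7\},\ \{1,3,4,6\},\ \{7\}\\
E_8&\{8\}&57&\{1\}&78&I_1,\ I_2,\ I_1\cup I_2,\ \{1,6,7,8\},\ \{7,8\}
\end{array}
\]
The variety $X_{I_1}$ is the projectivized minimal nilpotent orbit. A sum of two orthogonal long roots defines a parabolic subgroup of type $I_2$.

\subsection{Maximal subalgebras}

\begin{lemma}\label{excmax}
Over $K$, a maximal reductive subalgebra with an open orbit on $X_{I_1}$ or $X_{I_2}$ is symmetric, except possibly $F_4+A_1\subset E_7$ on $X_{I_1}$.
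\end{lemma}

\begin{proof}
By Dynkin's lists \cite{Dy} and the dimension bound, the other candidates are the following.
\begin{itemize}
\item For $I_1$ and $I_2$: $3A_2\subset E_6$, $A_2+A_5\subset E_7$, $A_2+E_6\subset E_8$, $A_8\subset E_8$.
\item For $I_1$: $G_2+A_2\subset E_6$, $G_2+C_3\subset E_7$, $G_2+F_4\subset E_8$.
\item For $I_2$: $F_4+A_1\subset E_7$, $2A_2\subset F_4$, $A_1+G_2\subset F_4$.
\end{itemize}
Let $C$ be the cone of highest weight vectors over the flag variety. It suffices to show $\dim C\git H\ge2$.

In type $E$ write $\g=\sl_3+\bb+K^3\otimes J+(K^3\otimes J)^*$. Here $J\supset\operatorname{Mat}_3$ is the cubic Jordan algebra of dimension $9$, $15$ or $27$, and $\bb=2A_2$, $A_5$ or $E_6$. Apart from $A_8$, the first two lists consist of $\sl_3+\bb$ and $G_2+\operatorname{Der}J$, where $G_2\supset\sl_3$. Let $\alpha_1,\alpha_2,\alpha_3,\gamma$ be the roots of
\[
e_1\otimes E_{12},\qquad e_2\otimes E_{23},\qquad e_3\otimes E_{31},\qquad e_1\otimes E_{21}.
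\]
For $A_8$ take instead $e_{123},e_{456},e_{789},e_{147}\in\Lambda^3K^9$. The $\pm\alpha_i$ form a system $A_2$ orthogonal to $\gamma$.

All these root spaces are orthogonal to $\h$. For $G_2+\operatorname{Der}J$ this holds because their weights are non-zero both on the torus of $G_2$ and on that of $\operatorname{Der}\operatorname{Mat}_3$.

$\bullet$ \emph{$I_1$.} The minimal orbit of this $A_2$ lies in $C$. Its elements have arbitrary diagonal part. The diagonal parts project onto a plane in a Cartan subalgebra of the first ideal of $\h$. So the invariants of that ideal give two independent functions on $C$.

For $I_2$ we use Luna's theorem \cite{Lu}: for reductive $Z\subset H$, the map $C^Z\git Z_H(Z)\to C\git H$ is finite.

$\bullet$ \emph{$I_2$, first list.} Let $C$ belong to the extreme weight $\alpha_1+\gamma$. Let $Z$ be the connected kernel of the $\alpha_i$ and $\gamma$ in the maximal torus $T$. Then $Z_H(Z)=T$. The set $C^Z$ contains a five-dimensional cone over the flag variety of $A_2+A_1$. On it $T$ has generically closed orbits of dimension three. So $\dim C\git H\ge2$.

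$\bullet$ \emph{$I_2$, $F_4+A_1$.} Let $Z$ be the long root $SL_3$ in $F_4$. Its centralizers in $\g$ and $\h$ are $\sl_6$ and $\sl_2\otimes\sl_3$. The set $C^Z$ contains the cone over the flags of type $(2,4)$ in $K^6$, for the weight $\omega_2+\omega_4$. This flag variety has dimension $12>11$, so it carries a non-constant rational invariant. As the group is semisimple, this is a ratio $p/q$ of invariant sections of some weight $u\omega_2+v\omega_4$. Duality turns $q$ into an invariant $q^*$ of weight $v\omega_2+u\omega_4$. Then $pq^*$ and $qq^*$ are independent invariants on the cone.

$\bullet$ \emph{$I_2$, $\g=F_4$.} Here $C$ consists of the traceless rank one elements of the Albert algebra. The group $H$ preserves the Hermitian matrices over a composition subalgebra of dimension $\le2$. Choose quaternion units $i_1,i_2,i_3$ orthogonal to that subalgebra. Let $u=(t_1i_1,t_2i_2,t_3i_3)^T$ with $\sum t_l^2=0$. Then $uu^*\in C$ projects to $\operatorname{diag}(t_1^2,t_2^2,t_3^2)$. The characteristic polynomial of the projection gives two independent invariants.
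\end{proof}

\subsection{Indices containing $I_1$ or $I_2$}

Let $\hh$ be symmetric. Consider the real form of $\g_\C$ whose maximal compact subalgebra has complexification $\hh$. If this form has a parabolic subalgebra of type $I$, then by the Iwasawa decomposition $\tilde H$ has an open orbit on $X_I$. The stabilizer $\s$ is the complexified maximal compact subalgebra of the Levi factor. The Satake diagrams give Table 2. The only unavailable entry is that of $(E_6,F_4)$ for $I_1$.

\begin{table}[ht]
\[
\begin{array}{llll}
\g&\hh&\s\text{ for }I_1&\s\text{ for }I_2\\ \hline
F_4&B_4&&\so_7\\
&C_3+A_1&&\so_4+\so_3\\ \hline
E_6&C_4&\so_6&\so_4+\so_4\\
&A_5+A_1&\sl_3+\sl_3+K&\so_5+\so_3+K\\
&D_5+K&\gl_5&\so_7+K\\
&F_4&-&\so_8\\ \hline
E_7&A_7&\so_6+\so_6&\so_5+\so_5+K\\
&D_6+A_1&\gl_6&\so_7+\so_3+\sl_2\\
&E_6+K&\so_{10}+K&\so_9+K\\ \hline
E_8&D_8&\sl_8&\so_7+\so_7\\
&E_7+A_1&E_6+K&\so_{11}+\so_3\\ \hline
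\end{array}
\]
\centerline{Table 2}
\end{table}

\begin{lemma}\label{excgeo}
Let $\h\subset\g_K$ be reductive and not absolutely spherical.
\begin{enumerate}
\item[(a)] If $H$ has an open orbit on $X_{I_2}$, then $\h$ is one of the subalgebras in {\rm(15)--(18), (22)}.
\item[(b)] If $H$ has an open orbit on $X_{I_1}$, then $\h$ is one of the subalgebras in {\rm(19)--(22), (25)}.
\end{enumerate}
Lines {\rm(15)--(21)} are spherical.
\end{lemma}

\begin{proof}
(a) By Lemma \ref{excmax}, $\h$ lies in a symmetric $\hh$. Each entry in the last column is small in the largest ideal of $\hh$. So $\h$ contains that ideal, which proves (a).

For sphericity of (15)--(18) we need $\s$ to project onto $A_1$. Here $\hh$ is the centralizer of $\theta^\vee(-1)$ for a long root $\theta$, and $A_1$ belongs to $\theta$. Choose a long root subalgebra $\so_8$ containing $A_1$. It meets $\hh$ in $\so_4+\so_4$, and $A_1$ is an ideal of the first summand. Let $\xi$ generate the rotations of a non-degenerate plane spanned by one vector from each $K^4$. Then $\xi$ is conjugate to a multiple of a sum of two orthogonal long coroots, and the involution sends $\xi$ to $-\xi$. So its parabolic lies in the open orbit on $X_{I_2}$. The stabilizer contains $\so_3\subset\so_4$, which projects onto $A_1$.

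(b) A proper reductive subalgebra of $F_4$ of dimension $\ge21$ lies in $B_4$ or $C_3+A_1$. So it centralizes an involution of $F_4$. Hence the proper subalgebras of $F_4\subset E_6$ and of $F_4+A_1\subset E_7$ which satisfy the dimension bound lie in the centralizer of an inner involution, or in $F_4+K\subset E_6+K$. Thus, apart from (25), Table 2 applies.

The entries for $I_1$ are small in all simple ideals, except for $\sl_l\subset\so_{2l}$ with $l=5,6,8$. There the complementary factor is $\so_{2l-1}$. Lemma \ref{tower} gives (b), and the sphericity of (20) and (21). For (19), note also that $\s$ maps onto the centre of $D_5+K$, because $D_5$ is absolutely spherical.
\end{proof}

\begin{proposition}\label{exc1}
Theorem \ref{main} gives the correct list of pairs if $\Theta$ contains $I_1$ or $I_2$.
\end{proposition}

\begin{proof}
The subalgebra $E_6\subset E_7$ fixes two independent linear forms on the $56$-dimensional module. So it is not spherical if $7\in\Theta$. It is the only subalgebra common to (a) and (b) of Lemma \ref{excgeo}. This settles all $\Theta\supset I_2$.

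A form of $B_4$ or $B_7$ splits over a tower of quadratic extensions, where $\g$ then has rank $\ge4$. By (R4) this cannot happen for $\Theta=\{2,4\}$ in $E_6$ or $\Theta=\{7,8\}$ in $E_8$.

It remains to exclude $F_4+A_1\subset E_7$ with $\Theta=\{1\}$. Let $Q$ be the quaternion algebra of the ideal $A_1$. The $56$-dimensional module restricts to $K^{26}\otimes K^2+S^3K^2$, so its Tits algebra is Brauer equivalent to $Q$. The natural module of the anisotropic kernel $D_6$ is a weight space of the split torus in this module. Hence the kernel comes from an orthogonal involution on an algebra equivalent to $Q$. By (R3) we can split $Q$ without changing $\Theta$. Then $A_1$ contains a split torus with centralizer $E_6+K$. So $7\in\Theta$, a contradiction.
\end{proof}

\subsection{The case of $E_7$ with $\Theta=\{7\}$}

Here $X$ has dimension $27$, and its cone $C$ lies in the $56$-dimensional module $M$.

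\begin{lemma}\label{e7open}
The subalgebras $F_4+A_1$, $A_5\subset A_5+A_2$ and $D_4+3A_1$ have open orbits on $X$. The stabilizers are $\so_8$, $\sl_3$ and $\sl_3+K^2$.
\end{lemma}

\begin{proof}
The open cell of $X$ is the Albert algebra. On it $F_4$ acts by automorphisms and $SL_2$ by M\"obius transformations. A generic element is diagonalizable with three distinct eigenvalues. This proves the first case.

In the other two cases
\[
M=\Lambda^3K^6+K^6\otimes K^3+(K^6\otimes K^3)^*,\qquad
M=K^2_1\otimes K^2_2\otimes K^2_3+\sum_{i=1}^3K^2_i\otimes K^8_i .
\]
For $A_5$ put $\mu_0=\varepsilon_1+\varepsilon_2+\varepsilon_3$ and $\mu_i=-\varepsilon_i+\nu_i$ for $i=1,2,3$. Here $\varepsilon_i$ are weights of $K^6$ and $\nu_i$ are the weights of $(K^3)^*$. For $D_4+3A_1$ use the same formulas, with $\varepsilon_i$ a weight of $K^2_i$ and $\nu_i$ a weight of $K_i^8$, chosen so that $\sum\nu_i=0$.

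The four weights $\mu_0,\dots,\mu_3$ have square length $3/2$ and mutual products $-1/2$. So the $\mu_0+\mu_i$ are three orthogonal roots. Their group $SL_2^3$ moves the weight vector for $\mu_0$ to a vector $v\in C$ whose non-zero components have exactly the weights $\pm\mu_0,\dots,\pm\mu_3$. The quartic invariant of the first summand does not vanish at $v$. So the Lie algebra stabilizing $Kv$ annihilates $v$.

In $\sl_6$ the annihilator of $v$ kills three basis vectors and the three dual covectors. It is therefore $\sl_3$.

In $D_4+3A_1$, the first summand confines the $3A_1$-component to a two-dimensional torus. The elements with zero $3A_1$-component kill the weight vectors for all $\pm\nu_i$, and so form $\sl_3$. The stabilizer also contains the four-dimensional torus annihilated by the $\mu_i$. Hence it is $\sl_3+K^2$.

Both orbits have dimension $27$.
\end{proof}

\begin{proposition}\label{exc2}
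Theorem \ref{main} gives the correct list of pairs for $E_7$ with $\Theta=\{7\}$.
\end{proposition}

\begin{proof}
Lines (23)--(25) are spherical by Lemma \ref{e7open}. Conversely let $\h$ be spherical. By (R4) we may assume that all finite extensions of $k$ have degree a power of $3$. Then a simple ideal of $\h_K$ is split over its field of definition unless its type is $A_2$, $A_5$, $D_4$, $F_4$ or $E_6$. As $\g$ has $k$-rank one, all other simple ideals are of type $A_1$.

Since $E_7$ has no subsystem $3A_2+A_1$, ideals of types $A_1,A_2$ alone give $\dim\h\le25$. So $\h$ has an ideal $E_6$, $F_4$, $A_5$ or $D_4$. It is unique, hence rational. The conjugacy classes of such subalgebras and their centralizers are known \cite{Dy}, \cite[Table 8.2]{LS}.

$\bullet$ \emph{$E_6$, centralizer $K$.} We saw that $E_6$ is not spherical. The algebra $E_6+K$ is symmetric.

$\bullet$ \emph{$F_4$, centralizer $A_1$; or $D_4$, centralizer $3A_1$.} The stabilizers of Lemma \ref{e7open} are small in all ideals. So $\h$ is (25) or (24).

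$\bullet$ \emph{$A_5$, centralizer $A_2$.} This is (23).

$\bullet$ \emph{$A_5$, centralizer $A_1+K$.} Over our field both $A_5$ and $A_1$ are isotropic. This contradicts rank one.

$\bullet$ \emph{$D_4\subset A_7$, centralizer $0$.} Here $M$ is twice the adjoint module of $D_4$. So it carries three linearly independent invariant quadratic forms. The quadrics vanishing on $C$ form the adjoint module of $E_7$, which has no $D_4$-invariants. So the ratio of two of these forms is non-constant on $X$.
\end{proof}

\subsection{Trialitarian forms}

\begin{proposition}\label{exc3}
In a trialitarian $\g$ with $\Theta=\{2\}$, every spherical $\h$ is absolutely spherical.
\end{proposition}

\begin{proof}
We have $\dim\h\ge9$. An ideal of type $B_2$, $A_3$ or $B_3$ would be rational. It has fixed vectors in exactly one of the three $8$-dimensional modules. This is impossible, since the Galois group permutes them transitively. An ideal $G_2$ is absolutely spherical.

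Otherwise, over $K$, either $\sl_3\subset\h\subset\gl_3+\so_2\subset\so_6+\so_2$, or $\h$ has at least three ideals $A_1$ and lies in $\so_4+\so_4$. The stabilizer \eqref{stab}, with $t=d=2$, is small in all simple ideals of these two symmetric subalgebras. This excludes the first case. In the second it forces $\h=\so_4+\so_4$.
\end{proof}

This is the only isotropic non-quasi-split trialitarian index. The equivalence in Theorem \ref{main} is now proved.

\section{Existence of forms, and local fields}

\subsection{Every line occurs}

The unstarred lines occur over $\R$ by \cite[Table 1]{KKPS1}. The indices used in the second and third items below exist by \cite{Ti66}.

$\bullet$ \emph{Lines (4), (5).} Let $D$ be a central division algebra of degree $3$ and $\g=\sl_2(D)$. Take the centralizer of a cubic subfield of $D$, and take $\sl_2(k)+\sl_1(D)$. These exist over all $p$-adic fields and all number fields.

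$\bullet$ \emph{Lines (17), (18).} Let $\g$ be any algebra with this index. The long restricted root spaces generate $\so(q)$, for an isotropic form $q$ of dimension $12$ or $16$. Such a form has a subform $\langle a,b,c,abc\rangle$. Its orthogonal algebra is a sum of two rational ideals, each a root $A_1$ over $K$. Take the centralizer in $\g$ of one of them.

$\bullet$ \emph{Lines (23)--(25).} Let $\g$ be the Tits--Kantor--Koecher algebra of an Albert division algebra $J$, obtained from $D$ by the first Tits construction. Take $\sl_2(D)$; the sum of $\sl_2(k')$ and its centralizer, for a cubic subfield $k'\subset D$; and $\sl_2(k)+\operatorname{Der}J$.

$\bullet$ \emph{Lines (19)--(21).} Let $\mathfrak t+\sum_{\alpha>0}\mathfrak m_\alpha$ be the compact real form of $E_l$. It is graded by $\Lambda/2\Lambda$, where $\Lambda$ is the root lattice. Choose a root $\theta$ and a sum $\lambda$ of two orthogonal roots with $(\theta,\lambda)=1$. Let $k=\R(x_1,\dots,x_{l-2})$. Define $\chi:\Lambda/2\Lambda\to k^\times/k^{\times2}$ by sending $\theta$ to $-1$, $\lambda$ to $1$, and the remaining members of a basis to the $x_i$. Put
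\[
\g=\mathfrak t_k+\sum_{\alpha>0}\sqrt{\chi(\alpha)}\,(\mathfrak m_\alpha)_k .
\]

The $\sl_2$ of $\theta$ is split, so $\Theta\supset I_1$. For equality it suffices that the Killing form be anisotropic on the centralizer of this $\sl_2$. There it is a sum of negative definite real forms scaled by the $\chi(\alpha)$, where $\alpha$ is zero or a root orthogonal to $\theta$. By Springer's theorem on valued fields it is anisotropic unless two such classes have ratio $-1$. That would mean $\alpha-\alpha'\equiv\theta$ or $\theta+\lambda$ modulo $2\Lambda$. Pairing with $\theta$ excludes the second congruence. In the first, square lengths modulo $4$ show that one of $\alpha\pm\alpha'$ is a root. A root congruent to $\theta$ is $\pm\theta$, which is not orthogonal to $\theta$. Hence $\Theta=I_1$.

The roots having even product with $\lambda$ define a rational subalgebra $D_5+K$, $D_6+A_1$ or $D_8$. In the usual coordinates of its $D$-ideal, $\lambda=2\varepsilon_1$. As $\chi(\lambda)=1$, we have $\chi(\varepsilon_i+\varepsilon_j)=\chi(\varepsilon_i-\varepsilon_j)$. So this ideal is $\so(q)$ with $q=\bigoplus_i\chi(\varepsilon_1-\varepsilon_i)\langle1,1\rangle$. The stabilizer of an anisotropic vector is the required $B_4$, $B_5$ or $B_7$.

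This completes the proof of Theorem \ref{main}.

\subsection{Local fields}

\begin{proof}[Proof of Corollary \ref{real}]
Consider first $\so^*(4)=\su(2)+\sl(2,\R)$. Its two families of isotropic planes are the flag varieties of the two ideals. Only that of $\sl(2,\R)$ has real points. For $\mathfrak u(2)$ the space $U$ is stable under $\su(2)$, so it lies in the family with real points. For $\mathfrak u(1,1)$ it lies in the other family.

For odd $p,q$, decompose $V$ orthogonally into such four-dimensional pieces, with exactly one of type $\mathfrak u(1,1)$. A sum of real isotropic planes is then a real maximal isotropic subspace outside the family of $U$. Only one family has real points. So $m=p+q\notin\Theta$, and the argument of Proposition \ref{gl} shows that $\su(p,q)$ is real spherical. Since $m$ is even, it is not absolutely spherical.
\end{proof}

\begin{proof}[Proof of Corollary \ref{padic}]
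By \cite{Ti66}, the only exceptional non-quasi-split indices over $k$ are $\{2,4\}$ in $E_6$ and $\{1,3,4,6\}$ in $E_7$. So (22) is the only exceptional line.

Moreover, $n-2\rho\le2$ for unitary algebras. For orthogonal algebras, $n-2\rho\le4$ if $d=1$, and $n-2\rho\le6$ if $d=2$. Together with (R1), this leaves only absolutely spherical pairs in (11). It also forces $n=4$ in (1) and $n=5$ in (8).

In $\sl_4$, the reductive subalgebras of dimension $\ge5$ which are not absolutely spherical are $\sl_2+\sl_2$ and $\sl_2+K^2$. The first is in line (2). The second has three summands on $V$, so it is not in (1).

In $\so_5$ there remain the three classes of $\sl_2$. They act on $V$ as $5$, $2+2+1$ and $3+1+1$, with quotients of dimension $2$, $2$ and $3$. The first is the principal $\sl_2$ and the second is in line (9).
\end{proof}

\end{document}
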